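\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\font\cyr=wncyr10
\newcommand{\sha}{\mbox{\cyr X}}
\newcommand{\ncsha}{\sha^{\mathrm{NC}}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\shpr}{\diamond}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\pt}{{\bullet}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Differential Rota-Baxter algebras and dual numbers]{On free differential Rota-Baxter algebras and dual numbers}
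\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A differential Rota-Baxter algebra of weight $\lambda$ carries a Rota-Baxter operator and a derivation, both of weight $\lambda$, the second being a left inverse of the first. Guo and Keigher proved that the free objects are free Rota-Baxter algebras with a suitable derivation, on mixable shuffles in the commutative case and on decorated forests in the noncommutative case. We give one short proof for both cases, over any commutative ring and for any weight. After a single computation in the dual numbers of weight $\lambda$, the existence of the derivation, its Leibniz rule, its uniqueness and the freeness all follow from the universal property of a free Rota-Baxter algebra. The differential structure on undecorated forests is a special case.
\end{abstract}

\maketitle

\noindent
{\bf Keywords:} Rota-Baxter operator, weighted derivation, free object, dual numbers, mixable shuffle, rooted forest.

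\section{Introduction}

\subsection{Motivation}
Record a smooth function $f$ together with its derivative, as the pair $(f,f')$. The product rule of calculus tells us how to multiply such pairs. The First Fundamental Theorem of Calculus tells us how to integrate them: if $P(f)(x)=\int_0^x f(s)\,ds$, then the pair belonging to $P(f)$ is
\begin{equation}
\big(P(f),\,f\big).
\label{eq:cal}
\end{equation}
No derivative occurs in this expression. It therefore makes sense in an algebra that has an integral operator but does not yet have a derivation, and we will use it to produce one.

The algebraic setting for the Fundamental Theorem is that of differential Rota-Baxter algebras, introduced by Guo and Keigher~\cite{GK}. Their main result describes the free objects. They start from the free Rota-Baxter algebras constructed earlier in~\cite{GK1} and~\cite{EG}, write down an operator on tensors or on forests, and check the Leibniz rule by expanding both sides. This is done separately for mixable shuffles, decorated forests and undecorated forests, and a further computation gives the freeness. The free objects were later obtained by Gr\"obner-Shirshov bases~\cite{BCQ,QC,Qi}; see~\cite{LQQZ,GTZZ} for recent extensions. That method requires a monomial order, a Composition-Diamond lemma and the reduction of all compositions.

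The work closest to this paper is categorical. For commutative algebras, Zhang, Guo and Keigher~\cite{ZGK1} lifted a Rota-Baxter operator to the algebra of $\lambda$-Hurwitz series, and used the universal property of free Rota-Baxter algebras to obtain a mixed distributive law. In~\cite{ZGK2} they proved that the existence of such a law is equivalent to the existence of extensions of the operators. Garner and Street recorded the lifted operator on truncated Hurwitz series~\cite[Proposition~3.3]{GS}, and noted that weighted derivations are the sections of the truncation of length two~\cite[proof of Proposition~4.4]{GS}.

Our observation is that these two facts about the truncation of length two, each of which has a direct proof of a few lines, already give the whole theorem of Guo and Keigher. A section into the full Hurwitz series comes from a derivation only when it is coassociative, whereas in length two there is no condition to check. So we need no higher Leibniz formula, cofree algebra or distributive law, and no commutativity. Nor do we verify any Leibniz rule on shuffles or forests. The argument is modeled on the classical construction of derivations of tensor and symmetric algebras by dual numbers~\cite[Chapter~III, \S10]{Bo}.

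\subsection{Definitions and examples}
Fix a commutative ring $\bfk$ with identity and an element $\lambda\in\bfk$. Algebras are associative unitary $\bfk$-algebras, and their homomorphisms preserve the identity.

\begin{defn}
Let $R$ be an algebra.
\begin{enumerate}
\item
A linear map $d:R\to R$ is a {\bf $\lambda$-derivation}, and $(R,d)$ is a {\bf differential algebra}, if
\begin{equation}
d(1)=0,\quad d(xy)=d(x)y+xd(y)+\lambda d(x)d(y),\quad \forall\, x,y\in R.
\label{eq:diff}
\end{equation}
\item
A linear map $P:R\to R$ is a {\bf Rota-Baxter operator}, and $(R,P)$ is a {\bf Rota-Baxter algebra}, if
\begin{equation}
P(x)P(y)=P\big(xP(y)+P(x)y+\lambda xy\big),\quad \forall\, x,y\in R.
\label{eq:rb}
\end{equation}
\item
With $d$ and $P$ as above, $(R,d,P)$ is a {\bf differential Rota-Baxter algebra} if $d\circ P=\id_R$.
\end{enumerate}
\end{defn}

The weight is always $\lambda$. A homomorphism of any of these structures is an algebra homomorphism that commutes with the operators.

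\begin{exam}
\begin{enumerate}
\item
The smooth functions on $\mathbb{R}$, with $d/dx$ and $\int_0^x$, form a differential Rota-Baxter algebra of weight $0$.
\item
The sequences $f:\mathbb{N}\to\bfk$, with $d(f)(n)=f(n+1)-f(n)$ and $P(f)(n)=\sum_{i<n}f(i)$, form one of weight $1$.
\end{enumerate}
\end{exam}

\begin{defn}
\label{de:free}
A {\bf free Rota-Baxter algebra on an algebra $A$} is a Rota-Baxter algebra $(F,P)$ with an algebra homomorphism $j:A\to F$ such that every algebra homomorphism from $A$ to a Rota-Baxter algebra $R$ equals $f\circ j$ for exactly one Rota-Baxter homomorphism $f:F\to R$. Requiring $A$, $F$ and $R$ to be commutative defines a {\bf free commutative Rota-Baxter algebra on $A$}.
\end{defn}

\subsection{Main results and outline}
The proof is in Section~\ref{sec:dual}. There Theorem~\ref{thm:main} shows that a free Rota-Baxter algebra on a differential algebra is also a free differential Rota-Baxter algebra on it. That section relies on no outside result.

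The remaining sections specialize this theorem. We obtain the main result of~\cite{GK} in Section~\ref{sec:comm} for commutative algebras (Theorem~\ref{thm:comm}) and in Section~\ref{sec:nc} for noncommutative algebras (Theorem~\ref{thm:nc}). Section~\ref{sec:forest} treats undecorated forests (Theorem~\ref{thm:forest}). These contain Theorems~3.2, 4.2 and~5.1 of~\cite{GK}, in the numbering of its arXiv version.

We quote only the descriptions of free Rota-Baxter algebras from~\cite{GK1,EG} (Theorems~\ref{thm:sha} and~\ref{thm:ncsha}). They supply the algebras that appear in the statements and say nothing about derivations. Both are likewise taken as known in~\cite{GK}.

\section{Dual numbers of weight $\lambda$}
\label{sec:dual}
We first express the axioms of a differential Rota-Baxter algebra by saying that one map is a homomorphism. We then apply this to free objects.

\subsection{Derivations as homomorphisms}
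For an algebra $R$, define its algebra of {\bf dual numbers of weight $\lambda$} by
$$\wh{R}=R\ot_\bfk \bfk[t]/(t^2-\lambda t)=R\oplus Rt.$$
It is commutative if $R$ is, and its product is
\begin{equation}
(a+a't)(b+b't)=ab+(a'b+ab'+\lambda a'b')\,t.
\label{eq:prod}
\end{equation}
The {\bf constant term} $\pi(a+a't)=a$ is an algebra homomorphism $\wh{R}\to R$. An algebra homomorphism $f:R\to R'$ induces the algebra homomorphism $\wh{f}(a+a't)=f(a)+f(a')t$. For a linear operator $d$ on $R$, put
$$\sigma_d:R\to\wh{R},\quad \sigma_d(x)=x+d(x)t.$$

The next two lemmas are, in substance, the facts from~\cite{GS,ZGK1} mentioned in the introduction.

\begin{lemma}
\label{lem:diff}
\begin{enumerate}
\item
The assignment $d\mapsto\sigma_d$ is a bijection from the $\lambda$-derivations of $R$ to the algebra homomorphisms $\sigma:R\to\wh{R}$ with $\pi\circ\sigma=\id_R$.
\item
An algebra homomorphism $f:R\to R'$ between differential algebras $(R,d)$ and $(R',d')$ satisfies $f\circ d=d'\circ f$ if and only if $\wh{f}\circ\sigma_d=\sigma_{d'}\circ f$.
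\end{enumerate}
\end{lemma}
\begin{proof}
(a). A linear map $\sigma$ with $\pi\circ\sigma=\id_R$ equals $\sigma_d$ for a unique linear $d$. By Eq.~(\ref{eq:prod}), the conditions $\sigma_d(1)=1$ and $\sigma_d(xy)=\sigma_d(x)\sigma_d(y)$ are those of Eq.~(\ref{eq:diff}).

\smallskip\noindent
(b). The two maps send $x$ to $f(x)+f(d(x))t$ and $f(x)+d'(f(x))t$.
\end{proof}

Now let $(R,P)$ be a Rota-Baxter algebra. Following Eq.~(\ref{eq:cal}), define
$$\wh{P}:\wh{R}\to\wh{R},\quad \wh{P}(a+a't)=P(a)+at.$$

\begin{lemma}
\label{lem:rb}
\begin{enumerate}
\item
$(\wh{R},\wh{P})$ is a Rota-Baxter algebra. The map $\pi$ is a Rota-Baxter homomorphism, and so is $\wh{f}$ whenever $f$ is.
\item
A $\lambda$-derivation $d$ of $R$ satisfies $d\circ P=\id_R$ if and only if $\sigma_d$ is a Rota-Baxter homomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). Let $u,v\in\wh{R}$ have constant terms $a,b$. Then $u\wh{P}(v)+\wh{P}(u)v+\lambda uv$ has constant term $w=aP(b)+P(a)b+\lambda ab$, so $\wh{P}$ sends it to $P(w)+wt$. By Eq.~(\ref{eq:prod}) and Eq.~(\ref{eq:rb}), we also have
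$$\wh{P}(u)\wh{P}(v)=(P(a)+at)(P(b)+bt)=P(a)P(b)+wt=P(w)+wt.$$
Thus $\wh{P}$ is a Rota-Baxter operator. The claims on $\pi$ and $\wh{f}$ are read off from the definition of $\wh{P}$.

\smallskip\noindent
(b). We have $\sigma_d(P(x))=P(x)+d(P(x))t$ and $\wh{P}(\sigma_d(x))=P(x)+xt$.
\end{proof}

\subsection{Derivations on free Rota-Baxter algebras}

\begin{theorem}
\label{thm:main}
Let $(A,d_0)$ be a differential algebra and let $(F,P,j)$ be a free Rota-Baxter algebra on $A$.
\begin{enumerate}
\item
There is exactly one $\lambda$-derivation $d$ of $F$ with $d\circ j=j\circ d_0$ and $d\circ P=\id_F$.
\item
Let $(R,d',P')$ be a differential Rota-Baxter algebra and let $\varphi:(A,d_0)\to(R,d')$ be a differential homomorphism. There is exactly one differential Rota-Baxter homomorphism $f:F\to R$ with $f\circ j=\varphi$.
\end{enumerate}
The same holds for a free commutative Rota-Baxter algebra, with $A$ and $R$ commutative.
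\end{theorem}
\begin{proof}
(a). Since $\wh{F}$ is a Rota-Baxter algebra and $\wh{j}\circ\sigma_{d_0}:A\to\wh{F}$ is an algebra homomorphism, there is a unique Rota-Baxter homomorphism $\sigma:F\to\wh{F}$ with
\begin{equation}
\sigma(j(a))=j(a)+j(d_0(a))t,\quad \forall\, a\in A.
\label{eq:sigma}
\end{equation}
The Rota-Baxter homomorphisms $\pi\circ\sigma$ and $\id_F$ agree on $j(A)$, so they are equal. By Lemma~\ref{lem:diff}.(a), $\sigma=\sigma_d$ for a $\lambda$-derivation $d$. Then $d\circ j=j\circ d_0$ by Eq.~(\ref{eq:sigma}), and $d\circ P=\id_F$ by Lemma~\ref{lem:rb}.(b). If $e$ is another such $\lambda$-derivation, then $\sigma_e$ is a Rota-Baxter homomorphism satisfying Eq.~(\ref{eq:sigma}). Hence $\sigma_e=\sigma$ and $e=d$.

\smallskip\noindent
(b). Let $f:F\to R$ be the unique Rota-Baxter homomorphism with $f\circ j=\varphi$. By Lemma~\ref{lem:rb}, $\wh{f}\circ\sigma_d$ and $\sigma_{d'}\circ f$ are Rota-Baxter homomorphisms $F\to\wh{R}$. Both send $j(a)$ to
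$$\varphi(a)+\varphi(d_0(a))t=\varphi(a)+d'(\varphi(a))t,$$
so they are equal. By Lemma~\ref{lem:diff}.(b), $f\circ d=d'\circ f$.

\smallskip
We used the universal property only for the targets $F$, $\wh{F}$, $R$ and $\wh{R}$. These are commutative when $F$ and $R$ are, which gives the last assertion.
\end{proof}

\subsection{Derivations on free algebras}
To pass from algebras to sets, we use the same argument without $P$.

\begin{prop}
\label{pp:poly}
Let $A$ be the polynomial algebra $\bfk[Y]$ or the free algebra $\bfk\langle Y\rangle$ on a set $Y$. Every map $\delta:Y\to A$ extends uniquely to a $\lambda$-derivation $d_0$ of $A$. An algebra homomorphism $\varphi$ from $A$ to a differential algebra $(R,d')$ is differential if and only if $\varphi(\delta(y))=d'(\varphi(y))$ for all $y\in Y$.
\end{prop}
\begin{proof}
There is a unique algebra homomorphism $\sigma:A\to\wh{A}$ with $\sigma(y)=y+\delta(y)t$ for $y\in Y$. As $\pi\circ\sigma$ fixes $Y$, it is the identity, and Lemma~\ref{lem:diff}.(a) gives the first claim. The algebra homomorphisms $\wh{\varphi}\circ\sigma$ and $\sigma_{d'}\circ\varphi$ are equal exactly when they agree on $Y$, and Lemma~\ref{lem:diff}.(b) gives the second.
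\end{proof}

For a set $X$, let $\Delta X=\{x^{(n)}\mid x\in X,\ n\geq 0\}$ and identify $x$ with $x^{(0)}$. The map $\delta(x^{(n)})=x^{(n+1)}$ extends to $\lambda$-derivations $d_X$ of $\bfk\{X\}=\bfk[\Delta X]$ and $d_X^{\mathrm{NC}}$ of $\bfk^{\mathrm{NC}}\{X\}=\bfk\langle\Delta X\rangle$. These are the operators of~\cite{GK}, where they are defined from $\delta$ by using Eq.~(\ref{eq:diff}) as a recursion.

\begin{coro}
\label{co:freediff}
Every map $g$ from $X$ to a differential algebra $(R,d')$ extends uniquely to a differential homomorphism $\bfk^{\mathrm{NC}}\{X\}\to R$. If $R$ is commutative, the same holds for $\bfk\{X\}$.
\end{coro}
\begin{proof}
By Proposition~\ref{pp:poly}, an algebra homomorphism $\varphi$ is a differential extension of $g$ exactly when $\varphi(x^{(n)})=(d')^n(g(x))$ for all $x$ and $n$.
\end{proof}

\section{Free commutative differential Rota-Baxter algebras}
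\label{sec:comm}
For a commutative algebra $A$, put
$$\sha(A)=\bigoplus_{n\geq 0}A^{\ot(n+1)},\qquad P_A(\fraka)=1\ot\fraka,$$
and let $j_A:A\to\sha(A)$ be the inclusion of the first summand. The {\bf mixable shuffle product} $\shpr$ extends the product of $A$. For $a,b\in A$ and pure tensors $\fraka,\frakb$, it is given recursively by
\begin{align*}
a\shpr(b\ot\frakb)&=(b\ot\frakb)\shpr a=ab\ot\frakb,\\
(a\ot\fraka)\shpr(b\ot\frakb)&=ab\ot\big(\fraka\shpr P_A(\frakb)+P_A(\fraka)\shpr\frakb+\lambda\,\fraka\shpr\frakb\big).
\end{align*}

\begin{theorem}[{\cite[Theorem~4.1]{GK1}}]
\label{thm:sha}
With the product $\shpr$, the triple $(\sha(A),P_A,j_A)$ is a free commutative Rota-Baxter algebra on $A$.
\end{theorem}

Given a $\lambda$-derivation $d_0$ of $A$, let $d_A$ be the linear operator on $\sha(A)$ that equals $d_0$ on $A$ and, for $n\geq 1$, satisfies
\begin{equation}
\begin{split}
d_A(a_0\ot\cdots\ot a_n)={}&d_0(a_0)\ot a_1\ot\cdots\ot a_n\\
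&+\big(a_0a_1+\lambda d_0(a_0)a_1\big)\ot a_2\ot\cdots\ot a_n.
\end{split}
\label{eq:dA}
\end{equation}

\begin{theorem}
\label{thm:comm}
Let $(A,d_0)$ be a commutative differential algebra, let $X$ be a set, and let $R$ be a commutative differential Rota-Baxter algebra.
\begin{enumerate}
\item
$(\sha(A),d_A,P_A)$ is a commutative differential Rota-Baxter algebra, and $j_A$ is a differential homomorphism.
\item
It is free on $(A,d_0)$: every differential homomorphism $A\to R$ extends uniquely to a differential Rota-Baxter homomorphism $\sha(A)\to R$.
\item
$\sha(\bfk\{X\})$ is free on $X$: every map $X\to R$ extends uniquely to a differential Rota-Baxter homomorphism $\sha(\bfk\{X\})\to R$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) and (b). By Theorems~\ref{thm:sha} and~\ref{thm:main}, both hold for a $\lambda$-derivation $d$ extending $d_0$ in place of $d_A$. Since $a_0\ot\fraka=a_0\shpr P_A(\fraka)$ and $d\circ P_A=\id$, Eq.~(\ref{eq:diff}) gives
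$$d(a_0\ot\fraka)=d_0(a_0)\ot\fraka+a_0\shpr\fraka+\lambda d_0(a_0)\shpr\fraka.$$
This is Eq.~(\ref{eq:dA}), so $d=d_A$.

\smallskip\noindent
(c). Combine (b) with Corollary~\ref{co:freediff}.
\end{proof}

\section{Free noncommutative differential Rota-Baxter algebras}
\label{sec:nc}
Here decorated forests take the place of tensors.

\subsection{The Rota-Baxter algebra of decorated forests}
\label{ss:forest}
Let $Y$ be a set. An {\bf angularly decorated forest} is a planar rooted forest with an element of $Y$ placed between every two consecutive leaves. Recursively, a decorated forest is uniquely an expression
$$D=D_1y_1D_2\cdots y_{b-1}D_b,\quad b\geq 1,\ y_i\in Y,$$
in which the $D_i$ are decorated trees. A decorated tree is either the single vertex $\pt$ or the {\bf grafting} $\lc E\rc$ of a decorated forest $E$ on a new root.

Let $\ncsha(Y)$ be the free $\bfk$-module on the decorated forests, and put $P_Y(D)=\lc D\rc$. The bilinear product $\shpr$ has identity $\pt$ and is given recursively by
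\begin{align*}
\lc E\rc\shpr\lc E'\rc&=\big\lc E\shpr\lc E'\rc+\lc E\rc\shpr E'+\lambda E\shpr E'\big\rc,\\
(D_1y_1\cdots D_b)\shpr(D'_1y'_1\cdots D'_c)&=D_1y_1\cdots y_{b-1}(D_b\shpr D'_1)y'_1\cdots D'_c.
\end{align*}

\begin{theorem}[\cite{EG}]
\label{thm:ncsha}
With the product $\shpr$, the pair $(\ncsha(Y),P_Y)$ is a Rota-Baxter algebra. For every map $g$ from $Y$ to a Rota-Baxter algebra $R$, there is exactly one Rota-Baxter homomorphism $\ncsha(Y)\to R$ sending $\pt y\pt$ to $g(y)$ for all $y\in Y$.
\end{theorem}

(The case of empty $Y$ follows from that of one letter by restriction, since $\ncsha(\emptyset)$ is the Rota-Baxter subalgebra spanned by $\pt,\lc\pt\rc,\lc\lc\pt\rc\rc,\dots$.)

The algebra homomorphism $j:\bfk\langle Y\rangle\to\ncsha(Y)$ with $j(y)=\pt y\pt$ sends a word $y_1\cdots y_n$ to $\pt y_1\pt\cdots\pt y_n\pt$. So it is injective, and we regard it as an inclusion. Algebra homomorphisms out of $\bfk\langle Y\rangle$ correspond to maps out of $Y$. Thus Theorem~\ref{thm:ncsha} says that $(\ncsha(Y),P_Y,j)$ is a free Rota-Baxter algebra on $\bfk\langle Y\rangle$ in the sense of Definition~\ref{de:free}.

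\subsection{The derivation on decorated forests}

\begin{theorem}
\label{thm:nc}
Let $X$ be a set.
\begin{enumerate}
\item
Exactly one extension $d$ of $d_X^{\mathrm{NC}}$ makes $(\ncsha(\Delta X),d,P_{\Delta X})$ a differential Rota-Baxter algebra.
\item
This algebra is free on $X$: every map from $X$ to a differential Rota-Baxter algebra $R$ extends uniquely to a differential Rota-Baxter homomorphism $\ncsha(\Delta X)\to R$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a). Apply Theorem~\ref{thm:main}.(a) to $(A,d_0)=(\bfk\langle\Delta X\rangle,d_X^{\mathrm{NC}})$.

\smallskip\noindent
(b). Combine Theorem~\ref{thm:main}.(b) with Corollary~\ref{co:freediff}.
\end{proof}

The explicit form of $d$ also comes from $\sigma_d$. In any differential algebra we have $\sigma_d(V_1\cdots V_m)=(V_1+d(V_1)t)\cdots(V_m+d(V_m)t)$. Since $t^r=\lambda^{r-1}t$ for $r\geq 1$, the coefficient of $t$ is
\begin{equation}
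d(V_1\cdots V_m)=\sum_{\emptyset\neq I\subseteq\{1,\dots,m\}}\lambda^{|I|-1}V_{I,1}\cdots V_{I,m},
\label{eq:leib}
\end{equation}
where $V_{I,i}$ is $d(V_i)$ for $i\in I$ and $V_i$ otherwise. A decorated forest factors as
\begin{equation}
D_1y_1\cdots y_{b-1}D_b=D_1\shpr(\pt y_1\pt)\shpr\cdots\shpr(\pt y_{b-1}\pt)\shpr D_b.
\label{eq:factor}
\end{equation}
So its derivative is given by Eq.~(\ref{eq:leib}) and the values
$$d(\pt)=0,\qquad d(\pt x^{(n)}\pt)=\pt x^{(n+1)}\pt,\qquad d(\lc E\rc)=E.$$

\section{The differential structure on undecorated forests}
\label{sec:forest}
Guo and Keigher treated undecorated forests by a separate computation, while suggesting that a generalization of their noncommutative construction should cover them~\cite[Section~5]{GK}. Theorem~\ref{thm:main} is such a generalization.

Let $\calf$ be the set of planar rooted forests, with concatenation written $\sqcup$. A forest has exactly one decoration by a one-element set $\{y\}$. Writing $\sqcup$ for $y$ therefore identifies $\ncsha(\{y\})$ with the Rota-Baxter algebra $(\bfk\calf,\shpr,\lc\ \rc)$ of~\cite{EG,GK}. The linear operator $d_\calf$ of~\cite{GK} is defined by the values
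\begin{equation}
d_\calf(\pt)=0,\qquad d_\calf(\pt\sqcup\pt)=\pt,\qquad d_\calf(\lc E\rc)=E,
\label{eq:values}
\end{equation}
and, on a general forest, by applying Eq.~(\ref{eq:leib}) to the factorization in Eq.~(\ref{eq:factor}).

\begin{theorem}
\label{thm:forest}
\begin{enumerate}
\item
The operators $d_\calf$ and $\lc\ \rc$ make $\bfk\calf$ a differential Rota-Baxter algebra.
\item
Let $(R,d',P')$ be a differential Rota-Baxter algebra and let $r\in R$ satisfy $d'(r)=1$. Exactly one differential Rota-Baxter homomorphism $\bfk\calf\to R$ sends $\pt\sqcup\pt$ to $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a). By Proposition~\ref{pp:poly}, $\bfk\langle y\rangle$ has a $\lambda$-derivation $d_0$ with $d_0(y)=1$. Theorem~\ref{thm:main}.(a) extends it to a $\lambda$-derivation $d$ of $\bfk\calf$ that is left inverse to $\lc\ \rc$. Then $d$ takes the values in Eq.~(\ref{eq:values}) and satisfies Eq.~(\ref{eq:leib}). Hence $d=d_\calf$.

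\smallskip\noindent
(b). By Proposition~\ref{pp:poly}, the algebra homomorphism $\bfk\langle y\rangle\to R$ with $y\mapsto r$ is differential. Now apply Theorem~\ref{thm:main}.(b).
\end{proof}

\end{document}
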